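\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\pd}{\partial}
\newcommand{\bX}{\boldsymbol X}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Morphisms from projective spaces to\\ smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a smooth complex hypersurface of dimension $N$ and degree $d\ge2$, and let $\phi:\PP^n\to Y$ be a nonconstant morphism whose image has more than half the dimension of $Y$, so that $j=2n-N$ is positive. We prove that $2j\le n+1$ and $d\le\lceil(n+1)/j\rceil$. Conversely, we construct such pairs $(Y,\phi)$ for every $d\le\lfloor(n+1)/j\rfloor$. This determines the possible degrees completely when $j$ divides $n+1$, or when $2j>n+1$. For every other pair $(n,N)$, exactly one value of $d$ is left undecided.

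The bounds come from an inequality for Koszul complexes, which also applies to weighted homogeneous singularities. There it gives an optimal result: an isolated hypersurface singularity in $\C^r$ receiving a finite equivariant map from $\C^m$ has minimal exponent greater than $2m-r$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

This paper is about the following existence problem. For which $n,N,d$ is there a {\it smooth hypersurface\/} $Y\subset\PP^{N+1}$ of degree $d\ge2$ over $\C$, together with a {\it nonconstant morphism\/} $\phi:\PP^n\to Y$?

If $2n\le N$ there is no restriction, since the Fermat hypersurface contains a linear $\PP^n$. So we measure $\phi$ by its {\it excess\/} $j=2n-N$, and suppose that $j\ge1$. The Lefschetz hyperplane theorem then forbids linear $\phi$. It does not forbid nonlinear ones, and these exist: the simplest is the parametrization of a conic. At the opposite extreme, a theorem of Lazarsfeld \cite{Laza} shows that $n=N$ is impossible for $N\ge2$. We are interested in the whole range between these two.

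Our answer combines Theorems \ref{thm:proj} and \ref{thm:exist}.

\begin{thm}
\label{thm:main}
Let\/ $n,N\ge1$ and\/ $d\ge2$ be integers, and suppose that\/ $j=2n-N$ is positive.
\begin{itemize}
\item[\bf(a)] If some smooth hypersurface of degree $d$ in $\PP^{N+1}$ receives a nonconstant morphism from $\PP^n,$ then
\[
2j\le n+1\qquad\text{and}\qquad d\le\Bigl\lceil\frac{n+1}{j}\Bigr\rceil .
\]
\item[\bf(b)] If\/ $d\le\lfloor(n+1)/j\rfloor,$ then some smooth hypersurface of degree $d$ in $\PP^{N+1}$ receives a nonconstant morphism from $\PP^n$.
\end{itemize}
\end{thm}

\begin{cor}
\label{cor:main}
In the situation of Theorem\/ {\rm\ref{thm:main},} suppose that\/ $j$ divides $n+1,$ or that\/ $2j>n+1,$ or that\/ $d=2$. Then a pair $(Y,\phi)$ exists if and only if\/ $dj\le n+1$.
\end{cor}

Theorem \ref{thm:main} stops just short of a full solution. When $2j<n+1$ and $j$ does not divide $n+1$, it decides every degree except $d=\lceil(n+1)/j\rceil$, and we are unable to decide that one. We return to it in \S\ref{s36}.

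Part (a) is not a statement about embeddings, or about general $Y$. The morphism $\phi$ may have any degree and be very badly ramified, and $Y$ need only be smooth along its image. What the proof uses is that the differentials of the components of $\phi$ are syzygies of the gradient of the equation of $Y$. Products of too many syzygies vanish in Koszul homology. Removing these products from a certain explicit cycle creates new differential forms of controlled degree, and we show that one of them must be nonzero. This bounds $d$.

The argument allows arbitrary weights, and in that generality its conclusion is best possible. From Theorem \ref{thm:weight} and Example \ref{ex:weight} we obtain:

\begin{thm}
\label{thm:mainweight}
Let\/ $f\in\C[y_1,\ldots,y_r]$ be weighted homogeneous with an isolated singularity at\/ $0,$ and let\/ $s:\C^m\to\{f=0\}$ be a finite map which is equivariant for a linear\/ $\C^*$-action on $\C^m$ with positive weights. If\/ $j=2m-r$ is positive, then the minimal exponent of\/ $f$ is greater than $j$. Equivalently, $\{f=0\}$ has $(j-1)$-rational singularities. For no $j\ge1$ can this lower bound be increased.
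\end{thm}

Earlier work on the problem falls into three groups. Firstly, surjective morphisms have been much studied, by Lazarsfeld \cite{Laza}, Paranjape and Srinivas \cite{PaSr}, Amerik \cite{Amer} and Sheppard \cite{Shep} among others. Secondly, there are non-existence results for homogeneous targets, beginning with Tango \cite{Tang} and surveyed by Kumar \cite{Kuma}. Kumar also records morphisms $\PP^{4p-1}\to Q^{6p-2}$ to quadrics, due to Landsberg. These are the closest precedent for part (b), which extends them to all $d$, and part (a) shows that they are optimal. Thirdly, Beheshti and Starr \cite{BeSt}, Beheshti and Riedl \cite{BeRi} and Starr \cite{Star} study rational surfaces and Veronese varieties in hypersurfaces, under genericity or covering assumptions. We do not know of an earlier bound on $d$ in terms of the excess which holds for all smooth $Y$ and all $\phi$.

We fix notation and quote the results we need in \S\ref{s2}. Section \ref{s3} states the key inequality, Theorem \ref{thm:key}, and derives everything else from it, including an application to isotropic sections in \S\ref{s35}. The key inequality is proved in \S\ref{s4}, and two smaller facts in \S\ref{s5}.

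\section{Background material}
\label{s2}

Throughout, $R$ is either $\C[x_1,\ldots,x_m]$ or $\C[[x_1,\ldots,x_m]]$ with $m\ge1$, and $\fm=(x_1,\ldots,x_m)$. We write $\Omega^1_R=\bigoplus_aR\,\dd x_a$. The zero polynomial counts as homogeneous of every degree.

\subsection{Koszul complexes}
\label{s21}

\begin{dfn}
\label{def:kos}
Let $\Lambda^*$ be the exterior algebra over $R$ on generators $e_1,\ldots,e_r$. Write $\pd_i$ for the odd $R$-linear derivation of $\Lambda^*$ with $\pd_ie_l=\delta_{il}$. Elements $g_1,\ldots,g_r\in R$ determine two {\it Koszul complexes\/} with terms $\Lambda^q$. The homological one $K_\bullet(g)$ has differential $\sum_ig_i\pd_i$, and the cohomological one $K^\bullet(g)$ has differential left multiplication by $\sum_ig_ie_i$.
\end{dfn}

An $\fm$-primary ideal of $R$ has grade $m$. So the grade sensitivity and self-duality of the Koszul complex \cite[Th.~1.6.17, Prop.~1.6.10]{BrHe} give:

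\begin{thm}
\label{thm:kos}
Suppose $(g_1,\ldots,g_r)$ is $\fm$-primary. Then $r\ge m,$ and
\[
H_q\bigl(K_\bullet(g)\bigr)=0\ \text{ for }q>r-m,\qquad
H^q\bigl(K^\bullet(g)\bigr)=0\ \text{ for }q<m.
\]
\end{thm}

This is the only external input to the proof of Theorem \ref{thm:main}(a).

\subsection{Weighted homogeneous singularities}
\label{s22}

\begin{dfn}
\label{def:weights}
Give variables $y_1,\ldots,y_r$ positive integer degrees $\lambda_1,\ldots,\lambda_r$. If $f\in\C[y_1,\ldots,y_r]$ is homogeneous of degree $\Delta>0$ for this grading, we call it {\it weighted homogeneous\/} with {\it weights\/} $w_i=\lambda_i/\Delta$. We always suppose that $f$ has no linear term.

Give $x_1,\ldots,x_m$ positive integer degrees $\nu_1,\ldots,\nu_m$. A polynomial map $s=(s_1,\ldots,s_r):\C^m\to\C^r$ is {\it equivariant\/} if each $s_i$ is homogeneous of degree $\lambda_i$. We are free to multiply all the $\lambda_i$ and $\Delta$ by a common factor to arrange this. The {\it Euler vector field\/} is
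\begin{equation}
\xi=\sum_{a=1}^m\nu_ax_a\frac{\pd}{\pd x_a},
\label{eq:euler}
\end{equation}
and for equivariant $s$ we have $\xi s_i=\lambda_is_i$.
\end{dfn}

The next two facts serve only to translate our inequality into the language of Theorem \ref{thm:mainweight}. If a weighted homogeneous $f$ has an isolated singularity, its {\it minimal exponent\/} is $\tilde\alpha(f)=w_1+\cdots+w_r$, see Saito \cite{Sait}. A hypersurface $\{f=0\}$ has {\it $k$-rational singularities\/} if and only if $\tilde\alpha(f)>k+1$, see Friedman and Laza \cite{FrLa} with its appendix by Saito, and Musta\c t\u a and Popa \cite{MuPo}.

\subsection{Isotropic sections}
\label{s23}

We call $s=(s_1,\ldots,s_r)\in R^r$ {\it isotropic\/} if $s_1^2+\cdots+s_r^2=0$. Such sections are the local equations of $-2$-shifted symplectic derived schemes, a structure which Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV} found on moduli of sheaves on Calabi--Yau four-folds. The following is the formal version of a theorem of Brav, Bussi and Joyce \cite[Ex.~5.16, Th.~5.18]{BBJ}. We have absorbed the units in their quadratic form by taking square roots.

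\begin{thm}
\label{thm:darboux}
Let\/ $\bX$ be a $-2$-shifted symplectic derived\/ $\C$-scheme with classical truncation $X,$ and let\/ $x\in X(\C)$. Set\/ $m=\dim H^0(\mathbb T_{\bX}\vert_x)$ and\/ $r=\dim H^1(\mathbb T_{\bX}\vert_x)$. Then $\hat{\mathcal O}_{X,x}\cong\C[[x_1,\ldots,x_m]]/(s_1,\ldots,s_r)$ for some isotropic $s$ with all\/ $s_i\in\fm^2$. Conversely, every isotropic polynomial\/ $s$ defines a $-2$-shifted symplectic derived scheme with truncation $\{s=0\}$.
\end{thm}

\section{The main results}
\label{s3}

Everything in this section rests on Theorem \ref{thm:key} in \S\ref{s31}. We deduce the two halves of Theorem \ref{thm:main} in \S\ref{s32}--\S\ref{s33}, and Theorem \ref{thm:mainweight} in \S\ref{s34}. Sections \ref{s35} and \ref{s36} treat isotropic sections and the undecided degree.

\subsection{An inequality for conormal vectors}
\label{s31}

One should think of $s$ below as a map $\C^m\to\C^r$, and of $t$ as a conormal vector field along $s$ which vanishes only at the origin.

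\begin{thm}
\label{thm:key}
Let\/ $\xi$ be as in {\rm(\ref{eq:euler}),} and let\/ $s_1,\ldots,s_r,t_1,\ldots,t_r\in R$ satisfy:
\begin{itemize}
\item[\rm(i)] $\sum_{i=1}^rt_i\,\dd s_i=0$ in $\Omega^1_R;$
\item[\rm(ii)] the ideal\/ $(t_1,\ldots,t_r)$ is $\fm$-primary; and
\item[\rm(iii)] $(t_1,\ldots,t_r)\subseteq(\xi s_1,\ldots,\xi s_r)$.
\end{itemize}
Then we have the following.
\begin{itemize}
\item[\bf(a)] $3m\le2r$.
\item[\bf(b)] Suppose also that\/ $R$ is the polynomial ring graded by $\deg x_a=\nu_a,$ and that\/ $s_i,t_i$ are homogeneous of degrees $\lambda_i$ and\/ $\Delta-\lambda_i$. Then there are integers $u\ge\max(2m-r,0)$ and\/ $v\ge0,$ and subsets $I\subseteq\{1,\ldots,r\}$ and\/ $J\subseteq\{1,\ldots,m\},$ such that
\begin{equation}
|I|=m+u+2v,\qquad |J|=m-u,\qquad
\sum_{i\in I}\lambda_i\ge(u+v)\Delta+\sum_{a\in J}\nu_a .
\label{eq:key}
\end{equation}
\end{itemize}
\end{thm}

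The proof occupies \S\ref{s4}. The data usually arise as follows.

\begin{ex}
\label{ex:data}
Let $f$ be weighted homogeneous and $s:\C^m\to\C^r$ equivariant, as in Definition \ref{def:weights}. Suppose that $f\circ s=0$, and that $\dd f$ is nonzero at $s(x)$ for all $x\ne0$. Put $t_i=(\pd f/\pd y_i)\circ s$, which is homogeneous of degree $\Delta-\lambda_i$.

Then (i) is the derivative of $f\circ s=0$. Since $f$ has no linear term, $t_i\in(s_1,\ldots,s_r)\subseteq\fm$. This gives (iii), as $\xi s_i=\lambda_is_i$ with $\lambda_i\ne0$. The $t_i$ have no common zero other than the origin, which gives (ii).
\end{ex}

\subsection{Bounding the degree of the target}
\label{s32}

\begin{thm}
\label{thm:proj}
Let\/ $Y\subset\PP^{N+1}$ be a hypersurface of degree $d\ge2,$ and let\/ $\phi:\PP^n\to Y$ be a morphism with\/ $n\ge1$ and\/ $\phi^*\mathcal O(1)=\mathcal O(e)$ for some $e\ge1$. Suppose $Y$ is smooth at every point of\/ $\phi(\PP^n),$ and that\/ $j=2n-N\ge1$. Then
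\begin{equation}
2j\le n+1\qquad\text{and}\qquad e\bigl(n+1-(d-1)j\bigr)\ge n+1-j .
\label{eq:proj}
\end{equation}
In particular $(d-1)j\le n,$ that is, $d\le\lceil(n+1)/j\rceil$.
\end{thm}

\begin{proof}
Put $m=n+1$ and $r=N+2$, so that $j=2m-r$. Let $f$ be the equation of $Y$. The morphism $\phi$ is given by forms $s_1,\ldots,s_r$ of degree $e$ with no common zero in $\C^m\setminus\{0\}$. So Example \ref{ex:data} applies, with $\nu_a=1$, $\lambda_i=e$ and $\Delta=de$.

Theorem \ref{thm:key}(a) says that $3m\le2(2m-j)$, or $2j\le m$. Theorem \ref{thm:key}(b) gives $u\ge j$ and $v\ge0$ with $(m+u+2v)e\ge(u+v)de+m-u$. Rearranging, and using $(d-1)e-1\ge0$, we get
\[
m(e-1)\ge u\bigl((d-1)e-1\bigr)+v(d-2)e\ge j\bigl((d-1)e-1\bigr).
\]
This is the second inequality of (\ref{eq:proj}). Its right hand side $m-j$ is positive, as $2j\le m$. Hence $m-(d-1)j>0$, that is, $(d-1)j\le n$. Finally, $\lfloor n/j\rfloor+1=\lceil(n+1)/j\rceil$.
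\end{proof}

\begin{rem}
Theorem \ref{thm:proj} depends on the characteristic. In characteristic 2, the map
\[
[a_1:b_1:\cdots:a_k:b_k]\longmapsto\bigl[a_1^2:b_1^2:\cdots:a_k^2:b_k^2:\textstyle\sum_ia_ib_i\bigr]
\]
sends $\PP^{2k-1}$ onto a smooth quadric of dimension $2k-1$. What goes wrong is that $\xi s_i=2s_i=0$, so that hypothesis (iii) of Theorem \ref{thm:key} fails.
\end{rem}

\subsection{Constructing morphisms of positive excess}
\label{s33}

We start from the quotient $\C^d\to\{X_1\cdots X_d=W^d\}$. Its target is singular away from the origin when $d\ge3$, but $d-2$ extra variables are enough to repair this. The next proposition is proved in \S\ref{s51}.

\begin{prop}
\label{prop:block}
For each\/ $d\ge2$ there is a form $F_d$ of degree $d$ in the $2d-1$ variables $X_1,\ldots,X_d,W,Z_1,\ldots,Z_{d-2}$ whose partial derivatives vanish simultaneously only at the origin, and which restricts to $X_1\cdots X_d-W^d$ on $Z_1=\cdots=Z_{d-2}=0$.
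\end{prop}

\begin{thm}
\label{thm:exist}
Let\/ $d\ge2,$ $j\ge1$ and\/ $n+1\ge dj$. Then there is a smooth hypersurface $Y$ of degree $d$ and dimension $2n-j,$ and a morphism $\phi:\PP^n\to Y$ with\/ $\phi^*\mathcal O(1)=\mathcal O(d)$.
\end{thm}

\begin{proof}
The form $F_d$ vanishes on the image of
\begin{equation}
\C^d\longrightarrow\C^{2d-1},\qquad
(x_1,\ldots,x_d)\longmapsto(x_1^d,\ldots,x_d^d,\,x_1\cdots x_d,\,0,\ldots,0).
\label{eq:block1}
\end{equation}
Choose $\zeta\in\C$ with $\zeta^d=-1$. The form $U^d+V^d$ vanishes on the image of
\begin{equation}
\C\longrightarrow\C^2,\qquad x\longmapsto(x^d,\zeta x^d).
\label{eq:block2}
\end{equation}
Both maps are homogeneous of degree $d$ and vanish only at the origin.

Let $f$ be the sum of $j$ copies of $F_d$ and $n+1-dj$ copies of $U^d+V^d$, all in disjoint sets of variables. The partial derivatives of $f$ vanish simultaneously only at the origin, and the number of variables is
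\[
j(2d-1)+2(n+1-dj)=2n-j+2.
\]
So $f$ defines a smooth hypersurface $Y$ of dimension $2n-j$. The product of $j$ copies of (\ref{eq:block1}) and $n+1-dj$ copies of (\ref{eq:block2}) is a map $\C^{n+1}\to\{f=0\}$, homogeneous of degree $d$ and vanishing only at the origin. It induces $\phi$.
\end{proof}

For $d=2$ and $n+1=2j$ this is Landsberg's construction, as given in \cite{Kuma}. Theorems \ref{thm:proj} and \ref{thm:exist} together prove Theorem \ref{thm:main}.

Corollary \ref{cor:main} follows. If $j$ divides $n+1$, the floor and the ceiling agree. If $2j>n+1$, both sides of the equivalence are false. If $d=2$, the condition $dj\le n+1$ is the first inequality of Theorem \ref{thm:main}(a).

\subsection{Weighted homogeneous hypersurfaces}
\label{s34}

\begin{thm}
\label{thm:weight}
In the situation of Example\/ {\rm\ref{ex:data},} order the weights of\/ $f$ so that\/ $w_1\ge\cdots\ge w_r,$ and suppose $j=2m-r\ge1$. Then $m+j\le r,$ and
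\begin{equation}
w_1+\cdots+w_{m+j}>j .
\label{eq:weight}
\end{equation}
\end{thm}

\begin{proof}
Theorem \ref{thm:key}(a) gives $m+j\le r$, or equivalently $2j\le m$. Take $u,v,I,J$ from Theorem \ref{thm:key}(b). As $|I|\ge m+j$, the mean of the $m+j$ largest weights is at least the mean of the weights indexed by $I$. So by (\ref{eq:key}),
\begin{equation}
\frac{w_1+\cdots+w_{m+j}}{m+j}\ge\frac{u+v}{m+u+2v}\ge\frac j{m+j},
\label{eq:means}
\end{equation}
where the second step holds because
\[
(u+v)(m+j)-j(m+u+2v)=(u-j)m+v(m-j)\ge0 .
\]
The second step is strict unless $u=j$ and $v=0$. In that case $|J|=m-j>0$, so that $\sum_{a\in J}\nu_a>0$, and the first step of (\ref{eq:means}) is strict.
\end{proof}

\begin{ex}
\label{ex:weight}
Let $j\ge1$ and $M\ge2$. Define
\[
f=\sum_{k=1}^j\bigl(U_kV_k-W_k^M\bigr),\qquad (U_k,V_k,W_k)=(a_k^M,b_k^M,a_kb_k).
\]
This gives a finite equivariant map from $\C^{2j}$ to an isolated singularity in $\C^{3j}$, so $m=2j$, $r=3j$ and $2m-r=j$. Here $m+j=r$, and the weights $\frac12,\frac12,\frac1M$ sum to $j+j/M$, which tends to $j$ as $M\to\infty$. Thus neither inequality in Theorem \ref{thm:weight} can be improved.
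\end{ex}

If $f$ has an isolated singularity and $s$ is finite and equivariant, then $s^{-1}(0)=\{0\}$, and the hypotheses of Example \ref{ex:data} hold. So (\ref{eq:weight}), Example \ref{ex:weight} and the facts quoted in \S\ref{s22} prove Theorem \ref{thm:mainweight}.

\subsection{Zero loci of isotropic sections}
\label{s35}

Part (a) of Theorem \ref{thm:key} does not need the $s_i$ themselves to be homogeneous. It is enough that they generate a homogeneous ideal. We prove the following in \S\ref{s52}.

\begin{prop}
\label{prop:iso}
Let\/ $s_1,\ldots,s_r$ lie in the maximal ideal of\/ $\C[[x_1,\ldots,x_m]]$ and satisfy $\sum_is_i^2=0$. Suppose the ideal they generate can also be generated by homogeneous polynomials, for the standard grading. Then it has height at most\/ $2r/3$.
\end{prop}

\begin{cor}
\label{cor:iso}
In the situation of Theorem\/ {\rm\ref{thm:darboux},} suppose $\hat{\mathcal O}_{X,x}$ is the completion of a standard graded\/ $\C$-algebra at its vertex. Then $\dim_xX\ge m-\frac23r,$ and the constant\/ $\frac23$ is optimal.
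\end{cor}

\begin{proof}
A minimal presentation of the graded algebra has $m$ generators, since $m$ is the embedding dimension. The given isomorphism lifts to an isomorphism of power series rings. So after a change of coordinates $(s_1,\ldots,s_r)$ is generated by homogeneous polynomials, and Proposition \ref{prop:iso} applies. For optimality, take Example \ref{ex:weight} with $M=2$ and diagonalize $f$. This gives an isotropic section with $m=2j$, $r=3j$ and an isolated zero.
\end{proof}

\subsection{What remains open}
\label{s36}

\begin{quest}
\label{q:gap}
Suppose that\/ $2j<n+1$ and that\/ $j$ does not divide $n+1$. Is there a nonconstant morphism from $\PP^n$ to a smooth hypersurface of dimension $2n-j$ and degree $\lceil(n+1)/j\rceil$?
\end{quest}

We expect that there is not, so that $dj\le n+1$ would be the exact condition in all cases. The first instance asks whether $\PP^4$ maps to a smooth cubic sixfold. By (\ref{eq:proj}), such a morphism would be given by forms of degree at least 3.

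We also do not know whether homogeneity can be dropped from Theorem \ref{thm:mainweight} or Proposition \ref{prop:iso}. Our proof needs it to obtain hypothesis (iii) of Theorem \ref{thm:key}.

\section{Proof of Theorem \ref{thm:key}}
\label{s4}

Set $c=r-m$, so that $c\ge0$ by Theorem \ref{thm:kos}, and write $\bar s_i=\xi s_i\in\fm$. By (ii) and (iii), both $(t_1,\ldots,t_r)$ and $(\bar s_1,\ldots,\bar s_r)$ are $\fm$-primary. We will use each half of Theorem \ref{thm:kos} once: the first for $t$ in \S\ref{s42}, and the second for $\bar s$ in \S\ref{s44}.

\subsection{A complex of forms, and an explicit cycle}
\label{s41}

Let $A$ be the exterior algebra over $R$ on the odd generators $\dd x_1,\ldots,\dd x_m$ and $e_1,\ldots,e_r$. Write $A^{p,q}$ for the part of degree $p$ in the $\dd x_a$ and degree $q$ in the $e_i$, and write $\alpha^{p,q}$ for the corresponding component of $\alpha\in A$. Note that $A^{p,q}=0$ unless $0\le p\le m$ and $0\le q\le r$.

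Define odd $R$-linear derivations $\iota,\pd_1,\ldots,\pd_r$ of $A$ by
\[
\iota(\dd x_a)=\nu_ax_a,\qquad \iota(e_l)=0,\qquad \pd_i(\dd x_a)=0,\qquad\pd_i(e_l)=\delta_{il}.
\]
Elements of $A$ also act on $A$, by left multiplication. Writing $[\,,\,]$ for the supercommutator, we have
\begin{equation}
[\iota,\dd s_l]=\bar s_l,\qquad[\pd_i,e_l]=\delta_{il},
\label{eq:comm}
\end{equation}
and all other supercommutators among $\iota,\pd_i,e_l,\dd s_l$ are zero. Set
\[
\sigma=\sum_{i=1}^r\bar s_ie_i,\qquad\tau=\sum_{i=1}^rt_i\pd_i,\qquad D=\iota+\sigma+\tau .
\]
The operators $\iota,\sigma,\tau$ have bidegrees $(-1,0)$, $(0,1)$ and $(0,-1)$. Applying $\iota$ to (i) gives $[\sigma,\tau]=\sum_it_i\bar s_i=0$, and hence $D^2=0$.

For fixed $p$, the complexes $(A^{p,\bullet},\tau)$ and $(A^{p,\bullet},\sigma)$ are, up to the sign of the differential, direct sums of copies of $K_\bullet(t)$ and $K^\bullet(\bar s)$ respectively.

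Now consider the even element $z=\sum_ie_i\,\dd s_i\in A^{1,1}$. We have $\iota z=-\sigma$, and $\tau z=\sum_it_i\,\dd s_i=0$ by (i). As $\iota$ and $\tau$ are derivations and $z$ is nilpotent, this gives
\begin{equation}
D(\exp z)=(\iota z+\sigma+\tau z)\exp z=0 .
\label{eq:cycle}
\end{equation}

In the situation of part (b), we also grade $A$ by
\begin{equation}
|x_a|=\nu_a,\qquad|\dd x_a|=\nu_a-\tfrac12\Delta,\qquad|e_i|=\tfrac12\Delta-\lambda_i .
\label{eq:grading}
\end{equation}
Then $\iota,\sigma,\tau$ are all homogeneous of degree $\frac12\Delta$, and $z$ has degree 0.

\begin{rem}
The ingredients here are familiar. The operator $\sigma+\tau$ is a Koszul matrix factorization of zero, of the kind going back to Eisenbud \cite{Eise}. Polishchuk and Vaintrob \cite{PoVa} associate such complexes to isotropic sections. The use of Jacobians and the Euler field to write down Koszul cycles in characteristic zero appears in Herzog \cite{Herz}.
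\end{rem}

\subsection{Lowering the form degree}
\label{s42}

\begin{lem}
\label{lem:push}
There is $\beta\in A$ such that\/ $\alpha=\exp z-D\beta$ has $\alpha^{p,q}=0$ for all\/ $p>c$. In the situation of part\/ {\rm(b),} we can take $\alpha$ to be homogeneous of degree $0$ for the grading {\rm(\ref{eq:grading})}.
\end{lem}

\begin{proof}
Let $B=\bigoplus_{q\ge p}A^{p,q}$. We begin with $\alpha=\exp z$, which lies in $B$, and is a cycle by (\ref{eq:cycle}). We will modify it by boundaries while keeping it in $B$.

Suppose $\alpha$ has a nonzero component with $p>c$. Take the largest such $p$, and then the smallest $q$ with $\alpha^{p,q}\ne0$. The $(p,q-1)$ component of the equation $D\alpha=0$ is
\[
\iota\alpha^{p+1,q-1}+\sigma\alpha^{p,q-2}+\tau\alpha^{p,q}=0 .
\]
The first two terms vanish by the choice of $p$ and $q$, so $\tau\alpha^{p,q}=0$. Since $q\ge p>c=r-m$, Theorem \ref{thm:kos} gives $\gamma\in A^{p,q+1}$ with $\tau\gamma=\alpha^{p,q}$.

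Replace $\alpha$ by $\alpha-D\gamma$. This removes the $(p,q)$ component. The only other components to change are those of bidegrees $(p,q+2)$ and $(p-1,q+1)$, and both lie in $B$. Each step therefore decreases $(p,-q)$ in the lexicographic order. There are finitely many bidegrees, so the process ends.

In case (b), $\tau$ is homogeneous, so we can choose each $\gamma$ homogeneous of degree $-\frac12\Delta$. Then $\alpha$ stays homogeneous of degree 0.
\end{proof}

\subsection{Conjugating the differential}
\label{s43}

By (iii) we can choose $\varphi_{il}\in R$ with $t_l=\sum_i\varphi_{il}\bar s_i$. Define operators on $A$ by
\[
D'=\iota+\sigma,\qquad T=\sum_{i,l=1}^r\varphi_{il}\,\pd_i\circ(\pd_l-\dd s_l).
\]
Then $T$ is even, and it is the sum of a part of bidegree $(1,-1)$ and a part of bidegree $(0,-2)$. In particular $T$ is nilpotent.

\begin{lem}
\label{lem:conj}
We have $D'\circ\exp T=\exp T\circ D$.
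\end{lem}

\begin{proof}
By (\ref{eq:comm}) we have $[D',\pd_l]=\bar s_l=[D',\dd s_l]$, so that $[D',\pd_l-\dd s_l]=0$. Hence
\[
[D',T]=\sum_{i,l}\varphi_{il}\bar s_i(\pd_l-\dd s_l)=\sum_lt_l\pd_l-\sum_lt_l\,\dd s_l=\tau,
\]
using (i) in the last step. Also $[\tau,T]=0$, since the $\pd_i$ and $\dd s_l$ all supercommute. Thus $[D',T^k]=kT^{k-1}\tau$ for $k\ge1$, and so $D'\exp T=\exp T\,(D'+\tau)$.
\end{proof}

\subsection{A component that cannot vanish}
\label{s44}

Define $\epsilon:A\to\C$ by taking the $(0,0)$ component and reducing it modulo $\fm$. For any $\gamma\in A$, the $(0,0)$ component of $D'\gamma$ is $\iota\gamma^{1,0}$, which lies in $\fm$. So $\epsilon\circ D'=0$.

\begin{lem}
\label{lem:top}
If\/ $\omega\in A$ satisfies $D'\omega=0$ and\/ $\epsilon(\omega)\ne0,$ then $\omega^{m,m}\ne0$.
\end{lem}

\begin{proof}
Both $\iota$ and $\sigma$ increase $q-p$ by 1. So $\sum_p\omega^{p,p}$ is also a $D'$-cycle, and we may suppose that $\omega=\sum_p\omega^{p,p}$.

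Assume that $\omega^{m,m}=0$, and let $p<m$ be largest with $\omega^{p,p}\ne0$. The $(p,p+1)$ component of $D'\omega=0$ says that $\sigma\omega^{p,p}=0$. As $p<m$, Theorem \ref{thm:kos} gives $\gamma\in A^{p,p-1}$ with $\sigma\gamma=\omega^{p,p}$. In particular $p>0$. Now $\omega-D'\gamma$ is a $D'$-cycle with the same nonzero value of $\epsilon$, and its components have bidegrees $(p',p')$ with $p'<p$. Repeating this, we reach $p=0$, a contradiction.
\end{proof}

\subsection{Completing the proof}
\label{s45}

Take $\alpha=\exp z-D\beta$ from Lemma \ref{lem:push}, and set $\omega=(\exp T)\alpha$. By Lemma \ref{lem:conj},
\[
D'\omega=0\qquad\text{and}\qquad\omega=(\exp T)(\exp z)-D'(\exp T)\beta .
\]
The operator $T$ never lowers $p$, the part of $\exp z$ with $p=0$ is 1, and $T(1)=0$. Hence $\epsilon(\omega)=1$, and Lemma \ref{lem:top} shows that $\omega^{m,m}\ne0$.

The operator $\exp T$ is a sum of terms of bidegrees $(u,-u-2v)$ with $u,v\ge0$. Therefore
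\begin{equation}
\alpha^{m-u,\,m+u+2v}\ne0\quad\text{for some }u,v\ge0 .
\label{eq:nonzero}
\end{equation}
Lemma \ref{lem:push} forces $m-u\le c$, that is, $u\ge2m-r$. Also $m+u+2v\le r$, since otherwise $A^{m-u,\,m+u+2v}=0$. Combining the two gives $3m-r\le r$, which is part (a).

For part (b), choose a nonzero term $g\,\dd x_J\,e_I$ of the component (\ref{eq:nonzero}). Here $g\in R$ is homogeneous, $|J|=m-u$ and $|I|=m+u+2v$. This term has degree 0 for the grading (\ref{eq:grading}), so
\[
\deg g+\sum_{a\in J}\nu_a-\tfrac12(m-u)\Delta+\tfrac12(m+u+2v)\Delta-\sum_{i\in I}\lambda_i=0 .
\]
Since $\deg g\ge0$, we obtain (\ref{eq:key}). This proves Theorem \ref{thm:key}.

\section{Proofs of two auxiliary results}
\label{s5}

\subsection{Proof of Proposition \ref{prop:block}}
\label{s51}

Write $f_0=X_1\cdots X_d-W^d$. For $d=2$ this is a nondegenerate quadratic form, and we take $F_2=f_0$. So let $d\ge3$, and let $L\cong\PP^d$ be the subspace $Z_1=\cdots=Z_{d-2}=0$ of $\PP^{2d-2}$.

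The partial derivatives of $f_0$ all vanish at a point of $L$ exactly when $W=0$ and at least two of the $X_i$ are zero. This locus $\Sigma\subset L$ has dimension $d-3$.

Consider the linear system of forms
\[
F=\mu f_0+Z_1G_1+\cdots+Z_{d-2}G_{d-2},
\]
where $\mu\in\C$ and the $G_k$ are arbitrary forms of degree $d-1$ in all $2d-1$ variables. Its base locus lies in $L$. So by Bertini's theorem, a general member is smooth away from $L$.

If $\mu\ne0$, a point of $L$ at which all partial derivatives of $F$ vanish lies in $\Sigma$ and is a common zero of $G_1,\ldots,G_{d-2}$. But $d-2$ general forms of positive degree have no common zero on a projective set of dimension $d-3$. Thus a general $F$ has $\mu\ne0$ and is smooth everywhere, and we take $F_d=F/\mu$.

\subsection{Proof of Proposition \ref{prop:iso}}
\label{s52}

Let $h$ be the height of $(s_1,\ldots,s_r)$. We may suppose that $h\ge1$. As the ideal has homogeneous generators, after a general linear change of coordinates $x_{h+1},\ldots,x_m$ are a system of parameters for the quotient ring. Set these variables to zero. We obtain an isotropic section over $R=\C[[x_1,\ldots,x_h]]$, still written $s$, whose entries generate an $\fm$-primary ideal $\mathfrak a$ with homogeneous generators.

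Let $\xi=\sum_ax_a\,\pd/\pd x_a$. It preserves $\mathfrak a$ and $\fm\mathfrak a$. The space $\mathfrak a/\fm\mathfrak a$ is spanned by classes of homogeneous polynomials of positive degree, so $\xi$ acts on it invertibly. Hence $\xi s_1,\ldots,\xi s_r$ span $\mathfrak a/\fm\mathfrak a$, and by Nakayama's lemma they generate $\mathfrak a$.

Now take $t_i=s_i$. We have just checked hypotheses (ii) and (iii) of Theorem \ref{thm:key}, and (i) follows by differentiating $\sum_is_i^2=0$. So Theorem \ref{thm:key}(a) gives $3h\le2r$.

\end{document}
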